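\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathbf e}
\newcommand{\bA}{\mathbf A}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{cd}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Localization via Weierstrass division]{Anderson localization for analytic
quasiperiodic Schr\"odinger operators via Weierstrass division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
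We give a short, self-contained proof of the theorem of Cao, Shi and Zhang that a
quasiperiodic Schr\"odinger operator on $\Z^d$ with a non-constant analytic potential,
a fixed Diophantine frequency and small hopping has Anderson localization for almost
every phase. The proof also gives their H\"older estimate for the integrated density
of states. A Weierstrass division in an algebra of operators turns the eigenvalue
equation into a finite first-order system. One KAM step, iterated, reduces this
system, and Jensen's formula controls the resonant energies.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the family of operators on $\ell^2(\Z^d)$
\begin{equation}\label{model}
(H(\theta)\psi)(x)=\varepsilon(\Delta\psi)(x)+v(\theta+x\cdot\omega)\psi(x),
\qquad (\Delta\psi)(x)=\sum_{|k|=1}\psi(x+k).
\end{equation}
Here $\varepsilon\ge0$, $\theta\in\T=\R/\Z$, $\omega\in\R^d$, the potential $v$ is real
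analytic on $\T$, and $|\cdot|$ is the $\ell^1$ norm on $\Z^d$. We say that $H(\theta)$
has \emph{Anderson localization} if its spectrum is pure point and all its
eigenfunctions decay exponentially.

For a fixed Diophantine $\omega$ and small $\varepsilon$, localization for almost every
$\theta$ was long known only for special potentials, chiefly those shaped like the
cosine. Cao, Shi and Zhang \cite{CSZ26} recently proved it for every non-constant
analytic $v$ by multi-scale analysis. Li, Wang, You and Zhou \cite{LWYZ26} then gave a
dynamical proof, based on a theory of center bundles for long-range operators and on
the reducibility theory of \cite{WXYZ23}.

Our purpose is to give a proof that takes a few pages. Beyond elementary analysis, it
uses only Schnol's lemma and the standard formula \eqref{dos} for the density of states.

\subsection{Main results}
We keep the hypotheses of \cite{CSZ26}.

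\underline{Assumption on $\omega$:} For some $\tau>d$ and $\gamma>0$,
\begin{equation}\label{DC}
\|k\cdot\omega\|_\T\ge\gamma|k|^{-\tau}\qquad\text{for all }k\in\Z^d\setminus\{0\}.
\end{equation}

\underline{Assumptions on $v$:} The function $v$ is real on $\T$, holomorphic near
$\T_\eta=\{\theta\in\C/\Z:|\Im\theta|\le\eta\}$, and bounded by $C_v$ on $\T_\eta$.
Each theorem uses one of the following two conditions.

\begin{cd}[Root]\label{root}
There are $M$ and $\widetilde C_v\ge1$ such that, for each $E\in v(\T_{\eta/4})$, the
function $v-E$ has $m_0=m_0(E)\le M$ zeros $\theta_1,\dots,\theta_{m_0}$ in
$\T_{\eta/2}$, and
$|v(\theta)-E|\ge\widetilde C_v^{-1}\prod_j\|\theta-\theta_j\|_\T$ for $\theta\in\T$.
\end{cd}

\begin{cd}[Transversality]\label{trans}
There are $s\in\mathbb N$ and $c>0$ such that, for all $\theta,\phi\in\T$, we have
$\max_{0\le l\le s}|v^{(l)}(\theta+\phi)-v^{(l)}(\theta)|\ge c\|\phi\|_\T$.
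\end{cd}

\begin{thm}\label{AL}
Under Condition \ref{trans} there is
$\varepsilon_0=\varepsilon_0(\eta,C_v,c,s,d,\tau,\gamma)>0$ such that, for
$0\le\varepsilon\le\varepsilon_0$, $H(\theta)$ has Anderson localization for Lebesgue
a.e.\ $\theta$. For these $\theta$ and $\varepsilon>0$, every eigenfunction satisfies
$|\psi(x)|\le C_\psi\,\varepsilon^{|x|/4}$.
\end{thm}

\begin{cor}\label{ALcor}
The same conclusion holds for every non-constant real analytic $v$, with
$\varepsilon_0=\varepsilon_0(v,d,\tau,\gamma)$.
\end{cor}

The integrated density of states (IDS) $\mathcal N(E)$ is the limit, as $L\to\infty$,
of the proportion of eigenvalues $\le E$ of the restriction of $H(\theta)$ to
$\{|x|\le L\}$. Let $\nu_{\theta,x}$ be the spectral measure of $H(\theta)$ and
$\delta_x$. It is standard \cite[\S5]{Kir08} that $\mathcal N$ is the distribution
function of the measure
\begin{equation}\label{dos}
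\nu=\int_\T\nu_{\theta,x}\,d\theta,
\end{equation}
which does not depend on $x$.

\begin{thm}\label{holder}
Under Condition \ref{root} there is
$\varepsilon_0=\varepsilon_0(\eta,C_v,M,\widetilde C_v,d,\tau,\gamma)>0$ such that the
following holds for $0\le\varepsilon\le\varepsilon_0$. The spectrum is contained in
$v(\T_{\eta/4})$, and for every real $E$ in this set and $0<\beta<1$,
\[
\mathcal N(E+\beta)-\mathcal N(E-\beta)\le
4m_0\widetilde C_v\,\beta^{1/m_0}\,e^{|\ln\beta|^{2/3}},\qquad m_0=m_0(E).
\]
In particular, for $\mu>0$ the left side is at most $\beta^{1/m_0-\mu}$ when
$\beta<\beta_0(\widetilde C_v,m_0,\mu)$.
\end{thm}

These statements contain the two main theorems of \cite{CSZ26}, including the
dependence of the constants. What is new here is the proof. We do not treat dynamical
localization, which is mentioned in a remark of \cite{CSZ26}.

\subsection{Related work}
\subsubsection{Anderson localization}
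For $d=1$, cosine-type potentials were treated by Sinai \cite{Sin87} and
Fr\"ohlich--Spencer--Wittwer \cite{FSW90}, and the cosine itself nonperturbatively by
Jitomirskaya \cite{Jit99}. For general analytic $v$, Eliasson \cite{Eli97} proved pure
point spectrum without exponential decay. Bourgain--Goldstein \cite{BG00} and, in
higher dimensions, Bourgain--Goldstein--Schlag \cite{BGS02} and Bourgain \cite{Bou07}
proved localization after removing a set of frequencies.

After \cite{CSZ26}, Wang--You--Zhou \cite{WYZ26} gave a brief argument for
trigonometric polynomials, which takes Eliasson's pure point theorem and the main
theorems of Wang--Xu--You--Zhou \cite{WXYZ23} as inputs. For general $v$ the Aubry dual
operator has infinite range and no transfer matrix. Ge--Jitomirskaya \cite{GJ24} found
a finite-dimensional substitute, the center cocycle. In \cite{LWYZ26} it is constructed
for all $d$ from a partially hyperbolic splitting, and localization is deduced using
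its reducibility and the absolute continuity of the IDS. For $d=1$, Ge--Jitomirskaya
\cite{GJ26} have now proved localization wherever the Lyapunov exponent is positive.

The closest work to ours is \cite{LWYZ26}, together with \cite{WXYZ23,WYZ26}. We follow
their outline: pass to a finite-dimensional cocycle, reduce it outside a thin set of
energies, and discard that set using regularity of the IDS. We use none of their
results.

\subsubsection{H\"older continuity of the IDS}
Bourgain \cite{Bou00} obtained every exponent below $1/2$ for the cosine. Exponents
determined by the degree of a trigonometric polynomial are due to Goldstein--Schlag
\cite{GS08} for $d=1$ and to Ge--You--Zhao \cite{GYZ22} for all $d$. General analytic
potentials are covered by \cite{CSZ26,LWYZ26}.

\subsection{Main ideas and new ingredients of the proof}
\subsubsection{Division of operators}
Let $U$ be multiplication by $e^{2\pi\mathrm i(\theta+x\cdot\omega)}$, and suppose that
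$v-E$ has $m$ zeros in a strip. We divide $U^m$ by the \emph{operator} $H-E$:
\[
U^m=Q\,(H-E)+a_0+a_1U+\dots+a_{m-1}U^{m-1}.
\]
The $a_j$ are convolution operators, and their companion matrix is the cocycle we need.
The division is Hermite interpolation followed by a Neumann series, much as in the
Banach algebra proof of the classical division theorem \cite{GR71}. It takes the place
of the center bundle theory of \cite{LWYZ26}, and of the boxes, Schur complements and
Rellich functions of \cite{CSZ26}.

\subsubsection{Transversality without derivatives}
Resonances are detected by the resultant $g$ in \eqref{g}, as in
\cite{Kri99,HY08,WXYZ23}. In those works and in \cite{Eli97,CSZ26}, transversality is a
lower bound on one of several derivatives, and it has to be carried through products at
each resonance. We propagate only a lower bound on $\sup|g|$ over an interval, using a
weak form of Cartan's lemma. (For the use of Cartan's lemma on resultants, see
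\cite{GS08}.) This loses much more at each step, but the iteration converges fast enough
to absorb the loss. In particular we never count resonant steps.

The KAM step itself combines known devices. These are the cancellation of resonances
\cite{MP84,Eli92}, a pigeonhole choice of scale (compare \cite{Cha13,CSZ26}), and the
removal of nonresonant terms by a fixed point argument \cite{HY12}, performed before the
cancellation so that little decay is lost \cite{CCYZ19}.

\subsubsection{From energies to phases}
An average over $\theta$, similar to one in \cite{GJ26}, bounds $\nu$ directly. This
bound proves Theorem \ref{holder} and shows that $\nu$ gives no weight to the energies
that are resonant infinitely often. We need no Thouless formula, no absolute continuity
of the IDS, and no prior knowledge that the spectrum is pure point.

\subsection{Organization of the paper}
The induction and the bound on $\nu$ occupy \S\ref{KAM}. Localization is deduced in
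\S\ref{secAL} and H\"older continuity in \S\ref{secIDS}. The appendix proves the form
of Cartan's lemma that we use.

\subsection{Some notation}
\begin{itemize}
\item For $a\in\C$, $\ee(a)=e^{2\pi\mathrm ia}$ and
$\|a\|_\T=\operatorname{dist}(a,\Z)$.
\item For an interval $I$ with midpoint $a$, $D_I=\{E\in\C:|E-a|<8|I|\}$.
\item Zeros and eigenvalues are counted with multiplicity. Matrices carry the operator
norm, so an invertible $m\times m$ matrix satisfies
\begin{equation}\label{cramer}
\|X^{-1}\|\le\|X\|^{m-1}/|\det X|.
\end{equation}
\end{itemize}

\section{KAM iteration}\label{KAM}

We first work near one potential and one energy. Fix a non-constant $v_0$, holomorphic
for $|\Im\theta|<\eta$ and real on $\T$, and fix $E_0\in v_0(\T)$. Choose
$y\in(0,\eta/4)$ such that $v_0-E_0$ has no zero with $|\Im\theta|=y$, and let $m\ge1$
be the number of its zeros with $|\Im\theta|<y$. Write $H=v_0+W$, where
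$W=\varepsilon\Delta+v-v_0$. We assume that, for some $h\ge1$,
\begin{equation}\label{small}
2d\varepsilon e^h+\sup_{|\Im\theta|<y}|v-v_0|\le\sigma .
\end{equation}
The constants $C$, the large number $t_0$ and the small number $\sigma$ depend only on
$v_0,E_0,y,d,\tau,\gamma$, and are chosen in this order. They do not depend on $h$, on
$W$, or on the step of the induction.

\subsection{The initial step}
Let $\mathcal O$ be the space of bounded holomorphic functions on
$\{\theta\in\C/\Z:|\Im\theta|<y\}$. Let $\mathcal A_h$ be the Banach algebra of series
\[
X=\sum_{k\in\Z^d}T^kf_k,\qquad f_k\in\mathcal O,\qquad
\|X\|_h=\sum_ke^{h|k|}\sup|f_k|<\infty,
\]
multiplied by the rules $T^kT^l=T^{k+l}$ and $fT^k=T^kf(\cdot+k\cdot\omega)$. For each
$\theta\in\T$ it acts on sequences: $(T^k\psi)(x)=\psi(x-k)$, and $f$ multiplies by
$f(\theta+x\cdot\omega)$. Thus $H\in\mathcal A_h$, and \eqref{small} says that
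$\|W\|_h\le\sigma$. Let $U\in\mathcal O$ be the function $\ee(\theta)$.

Let $\mathcal M_h$ be the Banach algebra of series $F=\sum_kF_kT^k$ with constant
$m\times m$ matrix coefficients and norm $\|F\|_h=\sum_ke^{h|k|}\|F_k\|$. It acts on
$\C^m$-valued sequences by convolution. Both algebras preserve polynomially bounded
sequences, and act on $\ell^2$ with norm at most $\|\cdot\|_0$. The map
$F\mapsto F^\omega=\sum_k\ee(k\cdot\omega)F_kT^k$ is an isometric automorphism of
$\mathcal M_h$, and $UF=F^\omega U$. Therefore
\begin{equation}\label{intertwine}
B^\omega X=X'B\quad\Longrightarrow\quad(U-X')B=B^\omega(U-X).
\end{equation}
After a Fourier transform, the left identity is a conjugation of cocycles over the
rotation by $\omega$.

\begin{prop}[Division]\label{division}
There is an interval $I_0$ centered at $E_0$, of length at most $1$ and independent of
$W$ and $h$, with the following properties. For $E\in D_{I_0}$ there are
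$Q(E)\in\mathcal A_h$ and $\bA(E)\in\mathcal M_h$, holomorphic in $E$, such that
$\|Q\|_h\le C$ and
\begin{equation}\label{system}
(U-\bA)\Psi=\bigl(0,\dots,0,Q(H-E)\psi\bigr)^{\rm T},\qquad
\Psi:=(\psi,U\psi,\dots,U^{m-1}\psi)^{\rm T},
\end{equation}
for all $\theta\in\T$ and all polynomially bounded $\psi$. Moreover
$\|\bA(E)-A_0(E)\|_h\le C\sigma$, where $A_0(E)$ is a holomorphic $m\times m$ matrix,
independent of $W$, with $\|A_0^{\pm1}\|\le C$. Each of $v_0-E$ and $v-E$ has exactly
$m$ zeros with $|\Im\theta|<y$. If $\theta_j(E)$ are those of $v_0-E$, the eigenvalues
of $A_0(E)$ are $\ee(\theta_j(E))$.
\end{prop}

\begin{proof}
Hermite interpolation in the variable $U$ at the $m$ zeros of $v_0-E_0$ writes each
$f\in\mathcal O$ uniquely as
\[
f=q\,(v_0-E_0)+\sum_{j=0}^{m-1}a_jU^j,\qquad q\in\mathcal O,\ a_j\in\C.
\]
Cauchy's estimates give $|a_j|\le C\sup|f|$. The maximum principle gives
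$\sup|q|\le C\sup|f|$, since $v_0-E_0$ is bounded away from zero near the edges of the
strip.

Let $\mathcal C_h\subset\mathcal A_h$ consist of the series with constant coefficients.
Dividing each coefficient of $\sum_kT^kf_k$ shows that the linear map
\[
\mathcal A_h\times\mathcal C_h^m\to\mathcal A_h,\qquad
(Q,a_0,\dots,a_{m-1})\mapsto Q\,(v_0-E_0)+\sum_ja_jU^j,
\]
has an inverse of norm at most $C$. Replacing $v_0-E_0$ by $H-E$ changes the map by at
most $\sigma+|E-E_0|$ in norm. If $|I_0|$ and $\sigma$ are small, a Neumann series
therefore gives a unique solution of
\begin{equation}\label{div}
U^m=Q\,(H-E)+\sum_{j=0}^{m-1}a_jU^j.
\end{equation}
It is bounded by $C$, holomorphic in $E$, and within $C\sigma$ of the solution for
$W=0$. Let $\bA$ have ones on the superdiagonal, last row $(a_0,\dots,a_{m-1})$, and
zeros elsewhere. Then \eqref{div} gives \eqref{system}.

The counts of zeros follow from Rouch\'e's theorem. For $W=0$ the Neumann series
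involves only $T^0$, so the $a_j$ are numbers; let $A_0$ be the resulting matrix. Its
characteristic polynomial is $z^m-\sum_ja_jz^j$, whose roots are $\ee(\theta_j(E))$ by
\eqref{div}. Hence $|\det A_0|\ge e^{-2\pi my}$, and \eqref{cramer} bounds $A_0^{-1}$.
\end{proof}

\subsection{Statement of the inductive hypotheses}
Set
\[
t_{n+1}=t_n^5,\qquad h_0=h,\qquad h_{n+1}=(1-t_n^{-1})h_n .
\]
For large $t_0$ we have $h_n\ge h/2$ and $|I_0|\ge e^{-t_0}$. Let
$\mathcal P_0=\{I_0\}$. To obtain the partition $\mathcal P_{n+1}$ of $I_0$, cut each
interval of $\mathcal P_n$ into equal pieces of length between $e^{-t_{n+1}}$ and
$2e^{-t_{n+1}}$. Then $\mathcal P_n$ has at most $e^{t_n}$ elements.

For a matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_m$ and for $\phi\in\R$, put
\begin{equation}\label{g}
g(A,\phi)=\prod_{i\ne j}\bigl(\lambda_i-\ee(\phi)\lambda_j\bigr).
\end{equation}
Being symmetric in the eigenvalues, $g$ is a polynomial in $\ee(\phi)$ and the entries
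of $A$. The hypotheses at step $n$ concern each $I\in\mathcal P_n$.

\begin{hp}[Conjugation]\label{h1}
There are holomorphic maps $A:D_I\to\mathrm{GL}(m,\C)$ and
$F,B:D_I\to\mathcal M_{h_n}$, with $B$ invertible in $\mathcal M_{h_n}$, such that
\[
B^\omega\bA=(A+F)B,\qquad\|A^{\pm1}\|\le e^{t_n},\qquad
\|B^{\pm1}\|_0\le e^{t_n},\qquad\|F\|_{h_n}\le e^{-t_n^8}.
\]
\end{hp}

\begin{hp}[Transversality]\label{h2}
For every $\phi\in\R$, $\ \sup_{E\in I}|g(A(E),\phi)|\ge e^{-t_n^2}$.
\end{hp}

\begin{prop}\label{induction}
Hypothesis \ref{h1} holds at every step. If $v_0$ has minimal period $1$, so does
Hypothesis \ref{h2}.
\end{prop}

\begin{proof}[Proof for $n=0$]
Take $A=A_0$, $F=\bA-A_0$ and $B=1$. Hypothesis \ref{h1} holds when
$C\sigma\le e^{-t_0^8}$.

The function $\phi\mapsto\sup_{I_0}|g(A_0(\cdot),\phi)|$ is continuous and periodic, so
for Hypothesis \ref{h2} it suffices to show that it never vanishes. Suppose it vanishes
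at $\phi$. Then $g(A_0(\cdot),\phi)\equiv0$ on $D_{I_0}$. Choose a small disc on which
the zeros $\theta_j(E)$ are simple. There they are distinct, holomorphic and
non-constant, and one factor of $g$ vanishes identically. So $\theta_i=\theta_j+\phi$ in
$\C/\Z$ for some $i\ne j$, and $v_0(\theta_j(E)+\phi)=E=v_0(\theta_j(E))$. By
analyticity $\phi$ is a period of $v_0$. Hence $\phi\in\Z$ and $\theta_i=\theta_j$, a
contradiction.
\end{proof}

\subsection{The general inductive step}
Assume Hypothesis \ref{h1} for $I\in\mathcal P_n$, and write
\[
t=t_n,\qquad\kappa=e^{-t^4}.
\]
Let $I'\in\mathcal P_{n+1}$ be contained in $I$, let $E'$ be its midpoint, and let
$\lambda_1,\dots,\lambda_m$ be the eigenvalues of $A(E')$. We call $I'$ \emph{resonant}
if
\begin{equation}\label{res}
|\lambda_i-\ee(k\cdot\omega)\lambda_j|\le\kappa
\end{equation}
for some $i\ne j$ and $0<|k|\le t^{50m}$.

\subsubsection{Choice of scale}
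\begin{lem}\label{scale}
There are $N\ge1$ and $p_1,\dots,p_m\in\Z^d$ with $|p_i|\le mN$ such that, for all $i,j$
and $|k|\le t^{50}N$, the inequality \eqref{res} implies $k=p_i-p_j$. If $I'$ is not
resonant, all $p_i$ are zero.
\end{lem}

\begin{proof}
For $0\le l\le m$, define a graph $\Gamma_l$ on $\{1,\dots,m\}$ by joining $i\ne j$ when
\eqref{res} holds for some $|k|\le t^{50l}$. These $m+1$ graphs increase with $l$, so
$\Gamma_l$ and $\Gamma_{l+1}$ have the same components for some $l<m$. Put $N=t^{50l}$.

Choose a base vertex $b$ in each component. Adding the vectors $k$ along a simple path
in $\Gamma_l$ from $i$ to $b$ gives $p_i$ with
\[
|p_i|\le mN,\qquad|\lambda_i-\ee(p_i\cdot\omega)\lambda_b|\le m\kappa .
\]
If $I'$ is not resonant, every edge has $k=0$, so $p_i=0$.

Suppose that \eqref{res} holds with $|k|\le t^{50}N$. Then $i$ and $j$ lie in the same
component of $\Gamma_{l+1}$, so they have the same base vertex $b$. As
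$|\lambda_b|\ge e^{-t}$, we get
\[
\bigl|\ee((p_i-p_j-k)\cdot\omega)-1\bigr|\le(2m+1)e^{t-t^4}.
\]
Since $|p_i-p_j-k|\le2t^{50m}$, the Diophantine condition forces $p_i-p_j-k=0$.
\end{proof}

\subsubsection{Resonance analysis}
Below, $p$ and $q$ range over the set $\{p_1,\dots,p_m\}$. Let $\Omega_p$ be the union
of the open discs of radius $\kappa/4$ about the $\lambda_i$ with $p_i=p$. By Lemma
\ref{scale},
\begin{equation}\label{divisor}
|\lambda-\ee(k\cdot\omega)\lambda'|\ge\kappa/2\qquad\text{if }
\lambda\in\overline{\Omega_p},\ \lambda'\in\overline{\Omega_q},\
|k|\le t^{50}N,\ k\ne p-q .
\end{equation}
Taking $k=0$ shows that the sets $\overline{\Omega_p}$ are disjoint. Outside
$\bigcup_p\Omega_p$ we have $\|(\lambda-A(E'))^{-1}\|\le e^{Ct^4}$, by \eqref{cramer}.
For $E\in D_{I'}$, Cauchy's estimate gives $\|A(E)-A(E')\|\le16e^{2t-t^5}$, so the
resolvent of $A=A(E)$ obeys a bound of the same form. Hence the Riesz projections
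\[
P_p=\frac1{2\pi\mathrm i}\oint_{\partial\Omega_p}(\lambda-A)^{-1}d\lambda
\]
are holomorphic on $D_{I'}$, sum to the identity, and have norm at most $e^{Ct^4}$.
Define
\[
R=\sum_pP_pT^p,\qquad R^{-1}=\sum_pP_pT^{-p},\qquad
\widetilde A=(R^{-1})^\omega AR=\sum_p\ee(-p\cdot\omega)AP_p .
\]
If $I'$ is not resonant, then $R=1$ and $\widetilde A=A$.

\begin{lem}\label{step}
Hypothesis \ref{h1} holds for $I'$ at step $n+1$, with data $A',F',B'$ such that
\begin{equation}\label{close}
B'=R^{-1}(1+Y)B,\qquad\|Y\|_{h_n}+\|A'-\widetilde A\|\le e^{Ct^4-t^8}.
\end{equation}
\end{lem}

\begin{proof}
For $Z\in\mathcal M_{h_n}$ define
\begin{align*}
\mathcal GZ&=\sum_{p,q}P_pZ_{p-q}P_q\,T^{p-q}+\sum_{|k|>t^{50}N}Z_kT^k,\\
\mathcal YZ&=\sum_{p,q}\ \sum_{\substack{|k|\le t^{50}N\\k\ne p-q}}
\frac{T^k}{(2\pi\mathrm i)^2}\oint_{\partial\Omega_p}\oint_{\partial\Omega_q}
\frac{(\lambda-A)^{-1}Z_k(\lambda'-A)^{-1}}{\lambda-\ee(k\cdot\omega)\lambda'}
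\,d\lambda'\,d\lambda .
\end{align*}
By \eqref{divisor}, these linear maps on $\mathcal M_{h_n}$ are holomorphic in $E$ and
have norm at most $e^{Ct^4}$. Let $XT^k$ be the term of $\mathcal YZ$ indexed by
$(p,q,k)$. The identity $A(\lambda-A)^{-1}=\lambda(\lambda-A)^{-1}-1$ and Cauchy's
theorem give $AX-\ee(k\cdot\omega)XA=P_pZ_kP_q$. Summing, we obtain
\begin{equation}\label{homological}
A\,\mathcal YZ-(\mathcal YZ)^\omega A=Z-\mathcal GZ .
\end{equation}

The map $Z\mapsto F+(\mathcal YZ)^\omega F-(\mathcal GZ)(\mathcal YZ)$ sends the ball
$\|Z\|_{h_n}\le2e^{-t^8}$ into itself, with Lipschitz constant at most $e^{Ct^4-t^8}$.
Its fixed point $Z$ is holomorphic in $E$, being a uniform limit of iterates. Put
$Y=\mathcal YZ$ and $G=\mathcal GZ$. By \eqref{homological},
\[
(1+Y)^\omega(A+F)-(A+G)(1+Y)=F+Y^\omega F-GY-Z=0 .
\]
So $B'=R^{-1}(1+Y)B$ satisfies $(B')^\omega\bA=(R^{-1})^\omega(A+G)R\,B'$.
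Multiplication by $(R^{-1})^\omega$ and $R$ turns the first sum in $G$ into a constant
matrix. Thus $(R^{-1})^\omega(A+G)R=A'+F'$, where
\[
A'=\widetilde A+\sum_{p,q}\ee(-p\cdot\omega)P_pZ_{p-q}P_q,\qquad
F'=(R^{-1})^\omega\Bigl(\sum_{|k|>t^{50}N}Z_kT^k\Bigr)R .
\]
This proves \eqref{close}.

We have $\widetilde A^{-1}=\sum_p\ee(p\cdot\omega)A^{-1}P_p$, so
$\|\widetilde A^{\pm1}\|$ and $\|R^{\pm1}\|_0$ are at most $e^{Ct^4}$. By \eqref{close},
$\|(A')^{\pm1}\|$ and $\|(B')^{\pm1}\|_0$ are at most $e^{Ct^4}\le e^{t_{n+1}}$.
Finally, $|p|\le mN$, $h_n-h_{n+1}=h_n/t$ and $h_nN\ge1/2$, so
\[
\|F'\|_{h_{n+1}}\le\exp\bigl(Ct^4+2mNh_n-t^{49}Nh_n\bigr)\le e^{-t^{40}}
=e^{-t_{n+1}^8}.\qedhere
\]
\end{proof}

\subsubsection{Transversality}
Assume now Hypothesis \ref{h2} at step $n$. On $D_I$ we have
$|g(A(E),\phi)|\le e^{Ct}\le e^{t^2}$. Lemma \ref{cartan} with $K=t^2$ shows that, for
every $\phi\in\R$ and $0<\rho\le1/2$,
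\begin{equation}\label{lower}
|g(A(E),\phi)|\ge\rho^{17t^2}\quad
\text{for $E\in I$ outside at most $3t^2$ intervals of length $\rho$.}
\end{equation}

\begin{lem}\label{transstep}
Hypothesis \ref{h2} holds for $I'$ at step $n+1$. The union $\mathcal E_n$ of all
resonant intervals of $\mathcal P_{n+1}$ can be covered by $e^{2t_n}$ intervals of
length $2e^{-t_n^{3/2}}$.
\end{lem}

\begin{proof}
Fix $\phi$, and apply \eqref{lower} with $\rho=e^{-2t^5}$ to each of the at most $m^2$
numbers $\phi+(p-q)\cdot\omega$. The excluded intervals have total length less than
$e^{-t^5}\le|I'|$. Hence there is $E\in I'$ with
\[
|g(A(E),\phi+(p-q)\cdot\omega)|\ge e^{-34t^7}\qquad\text{for all }p,q.
\]
The eigenvalues of $\widetilde A(E)$ are the numbers $\ee(-p\cdot\omega)\lambda$, where
$\lambda$ is an eigenvalue of $A(E)$ in $\Omega_p$. Each factor of
$g(\widetilde A(E),\phi)$ therefore has the modulus of a factor of some
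$g(A(E),\phi+(p-q)\cdot\omega)$. All factors of the latter are at most $2e^t$, so each
is at least $e^{-Ct^7}$. Thus $|g(\widetilde A(E),\phi)|\ge e^{-Ct^7}$. Since $g$ is a
polynomial and $\|\widetilde A\|\le e^{Ct^4}$, \eqref{close} gives
\[
|g(A'(E),\phi)|\ge e^{-Ct^7}-e^{Ct^4-t^8}\ge e^{-t^{10}}=e^{-t_{n+1}^2}.
\]

If $I'$ is resonant, then $|g(A(E'),k\cdot\omega)|\le e^{Ct-t^4}$ for some
$|k|\le t^{50m}$. Apply \eqref{lower} with $\rho=e^{-t^{3/2}}$ to each such
$k\cdot\omega$. Since $\rho^{17t^2}>e^{Ct-t^4}$, the midpoint $E'$ lies in one of $t^C$
intervals of length $\rho$ that depend only on $I$. Doubling these intervals covers
$I'$. There are at most $e^t$ choices of $I$, and $e^tt^C\le e^{2t}$.
\end{proof}

Lemmas \ref{step} and \ref{transstep} complete the proof of Proposition
\ref{induction}.

\subsection{An estimate on the density of states}
This estimate uses only Hypothesis \ref{h1}.

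\begin{prop}\label{wegner}
For $E\in I_0$ and $0<\beta\le e^{-t_0^8}$,
\[
\nu([E-\beta,E+\beta])\le\beta^{1/m}\,e^{C|\ln\beta|^{5/8}}.
\]
\end{prop}

\begin{proof}
Choose $n\ge1$ with $e^{-t_n^8}<\beta\le e^{-t_{n-1}^8}$. Then
$t:=t_n\le|\ln\beta|^{5/8}$. Let $A,F,B$ be the data of step $n$ at $E$. With $\Psi$ as
in \eqref{system}, the operator $J\psi=B\Psi$ satisfies
\[
e^{-t}\|\psi\|\le\|J\psi\|\le\sqrt m\,e^t\|\psi\|\qquad(\psi\in\ell^2).
\]
Let $\Pi$ be the spectral projection of $H(\theta)$ on $[E-\beta,E+\beta]$, and let
$\psi=\Pi\delta_0$. By \eqref{intertwine} and \eqref{system},
\[
\|(U-A)J\psi\|\le\|FJ\psi\|+\|B\|_0\,\|Q(H-E)\psi\|\le Ce^t\beta\|\psi\| .
\]

Let $S=\{\phi\in\T:|\det(\ee(\phi)-A)|\le e^{(m+2)t}\beta\}$. For $\phi\in S$, the point
$\ee(\phi)$ is within $(e^{(m+2)t}\beta)^{1/m}$ of an eigenvalue of $A$. Hence
$\Leb(S)\le e^{Ct}\beta^{1/m}$. For $\phi\notin S$, \eqref{cramer} gives
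$\|(\ee(\phi)-A)^{-1}\|\le Ce^{-3t}/\beta$. Let $\chi$ be multiplication by
$1_S(\theta+x\cdot\omega)$. Since $U-A$ acts site by site,
\[
\|(1-\chi)J\psi\|\le Ce^{-2t}\|\psi\|\le\tfrac12e^{-t}\|\psi\|,
\qquad\text{and so}\qquad\|\psi\|\le2e^t\|\chi J\psi\| .
\]

The kernel $X_\theta(x,x')\in\C^m$ of $J\Pi$ satisfies
$X_\theta(x,0)=X_{\theta+x\cdot\omega}(0,-x)$. Using \eqref{dos} and shifting $\theta$
in each term, we find
\begin{align*}
\nu([E-\beta,E+\beta])=\int_\T\|\Pi\delta_0\|^2d\theta
&\le4e^{2t}\int_\T\sum_x1_S(\theta+x\cdot\omega)|X_\theta(x,0)|^2d\theta\\
&=4e^{2t}\int_S\sum_x|X_\theta(0,-x)|^2d\theta\le4m^2e^{4t}\Leb(S).
\end{align*}
The last step bounds each of the $m$ rows of $J\Pi$ at the origin by $\|J\|$.
\end{proof}

\subsection{Uniformity in the energy and the potential}
Let $\mathcal V$ be a family of non-constant functions, holomorphic for
$|\Im\theta|<\eta$ and real on $\T$, that is compact for locally uniform convergence.

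\begin{lem}\label{cover}
There are $\varepsilon_0,\sigma_*>0$ and a finite list of triples $(v_0,E_0,y)$ with
$v_0\in\mathcal V$, depending only on $\mathcal V,\eta,d,\tau,\gamma$, with the
following property. If $v\in\mathcal V$ and $0<\varepsilon\le\varepsilon_0$, then every
real $E$ within $\sigma_*$ of $\Spec H(\theta)$ lies in the interval $I_0$ of a listed
triple for which \eqref{small} holds with $h=\frac12|\ln\varepsilon|\ge1$.
\end{lem}

\begin{proof}
For $v_0\in\mathcal V$, cover $v_0(\T)$ by the interiors of finitely many intervals
$I_0$. Choose $\sigma(v_0)>0$ below the corresponding numbers $\sigma$, and so small
that these intervals cover the closed $2\sigma(v_0)$-neighborhood of $v_0(\T)$ in $\R$.
Finitely many of the sets $\{v:\sup_{\T_{\eta/4}}|v-v_0|<\sigma(v_0)/2\}$ cover
$\mathcal V$. Let $\sigma_*$ be the least of their $\sigma(v_0)$, and take
$\varepsilon_0\le e^{-2}$ with $4d\sqrt{\varepsilon_0}\le\sigma_*$. For $v$ in such a
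set, $\|W\|_h\le\sigma(v_0)$. So \eqref{small} holds, and the spectrum lies within
$\sigma(v_0)$ of $v_0(\T)$.
\end{proof}

\section{Anderson localization}\label{secAL}

In the setting of \S\ref{KAM}, assume that $v_0$ has minimal period $1$. The
exceptional energies in $I_0$ are those that are resonant infinitely often:
\[
\mathcal E=\bigcap_{l\ge0}\bigcup_{n\ge l}\mathcal E_n .
\]

\begin{prop}\label{decay}
We have $\nu(\mathcal E)=0$. If $E\in I_0\setminus\mathcal E$ and $\theta\in\T$, every
polynomially bounded solution of $H(\theta)\psi=E\psi$ satisfies
$|\psi(x)|\le C_\psi e^{-h|x|/2}$.
\end{prop}

\begin{proof}
By Lemma \ref{transstep} and Proposition \ref{wegner}, for large $n$,
\[
\nu(\mathcal E_n)\le e^{2t_n}\bigl(2e^{-t_n^{3/2}}\bigr)^{1/(2m)} .
\]
This is summable, so $\nu(\mathcal E)=0$ by the Borel--Cantelli lemma.

Let $E\in I_0\setminus\mathcal E$, and let $A_n,F_n,B_n$ be the data of step $n$ at $E$.
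For large $n$ the interval containing $E$ is not resonant, so $R=1$ and
$\widetilde A=A_n$ in \eqref{close}. The bounds in \eqref{close} are summable. Hence
$A_n$ converges to a matrix $A$, and $B_n$ converges to an invertible element $B$ of
$\mathcal M_{h/2}$. As $F_n\to0$, we get $B^\omega\bA=AB$.

By \eqref{intertwine} and \eqref{system}, the sequence $\Phi=B\Psi$ satisfies
$(U-A)\Phi=0$, that is,
\[
\bigl(\ee(\theta+x\cdot\omega)-A\bigr)\Phi(x)=0\qquad(x\in\Z^d).
\]
The numbers $\ee(\theta+x\cdot\omega)$ are distinct, so $\Phi$ is supported on at most
$m$ sites. (This is the rigidity observation of \cite{WYZ26}.) Since
$B^{-1}\in\mathcal M_{h/2}$, the sequence $\Psi=B^{-1}\Phi$ decays at rate $h/2$. Its
first component is $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AL}]
Let $\mathcal V$ consist of all functions that are holomorphic and bounded by $C_v$ for
$|\Im\theta|<\eta$, are real on $\T$, and satisfy Condition \ref{trans} with the given
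$c,s$. By Montel's theorem $\mathcal V$ is compact, and each of its members has minimal
period $1$. Take $\varepsilon_0$ from Lemma \ref{cover}. The case $\varepsilon=0$ is
immediate, because $v$ takes each value finitely often. So let $\varepsilon>0$.

By Lemma \ref{cover} and Proposition \ref{decay}, there is a Borel set $\mathcal E_*$
with $\nu(\mathcal E_*)=0$ such that, for every $\theta$, all polynomially bounded
solutions with energy in $\Spec H(\theta)\setminus\mathcal E_*$ are
$O(\varepsilon^{|x|/4})$. By \eqref{dos}, for a.e.\ $\theta$ we have
$\nu_{\theta,x}(\mathcal E_*)=0$ for all $x$. Fix such a $\theta$.

Schnol's lemma \cite[\S7]{Kir08} states that, for each $x$ and for
$\nu_{\theta,x}$-a.e.\ $E$, the equation $H(\theta)\psi=E\psi$ has a nonzero
polynomially bounded solution. Hence $\nu_{\theta,x}$-a.e.\ $E$ is an eigenvalue. There
are only countably many eigenvalues, so the spectrum is pure point. Each eigenvalue is
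an atom of some $\nu_{\theta,x}$ and therefore lies outside $\mathcal E_*$. Thus all
eigenfunctions have the stated decay.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ALcor}]
Write $v(\theta)=\widetilde v(b\theta)$, where $b\in\mathbb N$ and $\widetilde v$ has
minimal period $1$. Then $H(\theta)$ is the operator with potential $\widetilde v$,
frequency $b\omega$ and phase $b\theta$. The frequency $b\omega$ satisfies \eqref{DC}
with $\gamma b^{-\tau}$ in place of $\gamma$, and $\theta\mapsto b\theta$ preserves
Lebesgue measure. Apply the preceding proof with $\mathcal V=\{\widetilde v\}$.
\end{proof}

\section{H\"older continuity of the IDS}\label{secIDS}

\begin{proof}[Proof of Theorem \ref{holder}]
Some $\theta\in\T$ is at distance at least $1/(2M)$ from all the zeros of $v-v(0)$ in
$\T_{\eta/2}$. So Condition \ref{root} gives
$\max_\T|v-v(0)|\ge\widetilde C_v^{-1}(2M)^{-M}$. Let $\mathcal V$ be the compact family
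defined by this inequality, the bound $C_v$ for $|\Im\theta|<\eta$, and reality on
$\T$. Apply Lemma \ref{cover} to $\mathcal V$.

If $E$ lies in one of the resulting intervals $I_0$, then $v-E$ has $m\ge1$ zeros with
$|\Im\theta|<y<\eta/4$, by Proposition \ref{division}. Hence $E\in v(\T_{\eta/4})$ and
$m\le m_0(E)$. In particular the spectrum lies in $v(\T_{\eta/4})$, as it clearly does
for $\varepsilon=0$. Choose $\beta_1\in(0,\sigma_*)$ so that, for all listed triples,
$\beta_1\le e^{-t_0^8}$ and the constant in Proposition \ref{wegner} satisfies
$C\le|\ln\beta_1|^{1/24}$. Decrease $\varepsilon_0$ so that $2d\varepsilon_0\le\beta_1$.

\underline{Case 1: $\beta<2d\varepsilon$.} If $[E-\beta,E+\beta]$ misses the spectrum,
there is nothing to prove. Otherwise $E$ lies in some $I_0$, and Proposition
\ref{wegner} gives the bound $\beta^{1/m_0}e^{|\ln\beta|^{2/3}}$.

\underline{Case 2: $\beta\ge2d\varepsilon$.} Now $\|\varepsilon\Delta\|\le\beta$. The
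min-max principle and the equidistribution of $x\cdot\omega$ give
\[
\mathcal N(E+\beta)-\mathcal N(E-\beta)\le\Leb\{\theta\in\T:|v(\theta)-E|\le2\beta\}.
\]
By Condition \ref{root}, every point of this set is within
$(2\widetilde C_v\beta)^{1/m_0}$ of one of the $m_0$ zeros of $v-E$. Its measure is
therefore at most $4m_0\widetilde C_v\beta^{1/m_0}$.
\end{proof}

\begin{rem}
If $v_0$ is a trigonometric polynomial of degree $l\ge1$, then $m\le2l$. Proposition
\ref{wegner} therefore gives every H\"older exponent below $1/(2l)$ for small analytic
perturbations of $v_0$, as in \cite{CSZ26}.
\end{rem}

\appendix
\section{A weak form of Cartan's lemma}

The following lemma is classical; see \cite[Lecture 11]{Lev96} for sharper versions.

\begin{lem}\label{cartan}
Let $I$ be an interval with $|I|\le1$, and let $K\ge1$. Suppose that $f$ is holomorphic
on $D_I$, that $|f|\le e^K$ there, and that $\sup_I|f|\ge e^{-K}$. Then, for
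$0<\rho\le1/2$, we have $|f|\ge\rho^{17K}$ on $I$ outside at most $3K$ intervals of
length $\rho$.
\end{lem}

\begin{proof}
Translate a maximum point of $|f|$ on $\overline I$ to $0$ and rescale by $|I|$. Then
$f$ is holomorphic for $|z|<7$, $|f(0)|\ge e^{-K}$ and $I\subset[-1,1]$. By Jensen's
formula on $|z|=6$, $f$ has at most $2K/\ln2<3K$ zeros $\zeta$ with $|\zeta|<3$. Write
\[
f(z)=u(z)\prod_\zeta\frac{3(z-\zeta)}{9-\overline\zeta z}.
\]
Each fraction has modulus $1$ on $|z|=3$. So on $|z|<3$ the function $u$ has no zeros,
$|u|\le e^K$, and $|u(0)|\ge e^{-K}$. Harnack's inequality for $K-\ln|u|$ gives
$|u|\ge e^{-3K}$ on $|z|\le1$. There each fraction has modulus at least $|z-\zeta|/4$.
If $z\in I$ is at distance at least $\rho/2$ from every $\zeta$, then
$|f(z)|\ge e^{-3K}(\rho/8)^{3K}\ge\rho^{17K}$. Undoing the rescaling does not lengthen
the excluded intervals.
\end{proof}

\end{document}
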